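\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\tq}{\tilde q}
\DeclareMathOperator*{\Res}{Res}

\title[The Andrews--Uncu series with arbitrary linear terms]{The Andrews--Uncu series\\ with arbitrary linear terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chern proved the conjecture of Andrews and Uncu that the series
$$S(a,b)=\sum_{m,n\ge 0}\frac{(-1)^n q^{2\binom m2+9\binom n2+3mn+am+bn}}{(q;q)_m(q^3;q^3)_n}$$
is an infinite product for $(a,b)=(2,7)$. We treat all integers $a$ and $b$, and show that $S(a,b)$ is a finite linear combination of periodic products, with rational function coefficients, if and only if $3\nmid b$ or $b>3a$. Three products always suffice. They arise from new asymmetric Rogers--Ramanujan type identities and their generalizations with a free parameter.
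\end{abstract}

\keywords{Rogers--Ramanujan type identity, Andrews--Uncu series, asymmetry, periodic product, quantum dilogarithm}
\subjclass[2020]{11P84, 33D15, 33D60}

\maketitle

\section{Introduction}

The two Rogers--Ramanujan identities,
$$\sum_{n\ge0}\frac{q^{n^2}}{(q;q)_n}=\frac1{(q,q^4;q^5)_\infty},\qquad
\sum_{n\ge0}\frac{q^{n^2+n}}{(q;q)_n}=\frac1{(q^2,q^3;q^5)_\infty},$$
have sum sides that differ only in a linear term. Garrett, Ismail and Stanton \cite{GIS} showed that, for every integer $m\ge0$, the series with exponent $n^2+mn$ is a linear combination of the same two products. This paper concerns the corresponding problem for a double series with asymmetric products.

We write $(A;q)_n=\prod_{k=0}^{n-1}(1-Aq^k)$ for $0\le n\le\infty$, and $(A,B,\ldots;q)_n=(A;q)_n(B;q)_n\cdots$. We take $q=\ee^{2\pi\ii\tau}$ with $\tau$ in the upper half-plane $\HH$, and put $q^z=\ee^{2\pi\ii\tau z}$. Following Chern \cite{Chern}, but allowing fractional powers, we call
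$$\prod_{m=1}^M(q^{m/D};q^{M/D})_\infty^{\delta_m}\qquad(M,D\in\mathbb Z_{>0},\ \delta_m\in\mathbb Z)$$
a \emph{periodic product}. No symmetry $\delta_m=\delta_{M-m}$ is assumed. We call a series \emph{reducible} if it is a finite sum $\sum_iR_i\Pi_i$, where the $\Pi_i$ are periodic products and $R_i\in\mathbb C(q^{1/D})$ for some $D$.

For integers $a$ and $b$, let
$$S(a,b):=\sum_{m,n\ge 0}\frac{(-1)^n q^{2\binom m2+9\binom n2+3mn+am+bn}}{(q;q)_m(q^3;q^3)_n}.$$
In their study of overpartitions, Andrews and Uncu \cite[Theorem 1.1 and Section 6]{AU} proved that
\begin{equation}\label{eq:AU}
S(1,6)=P_1,\qquad S(1,6)-qS(2,9)=P_2,\qquad\text{where } P_\nu:=\frac1{(q^\nu;q^3)_\infty}.
\end{equation}
They conjectured that
\begin{equation}\label{eq:conj}
S(2,7)=\frac1{(q^2,q^3;q^6)_\infty}.
\end{equation}
Chern \cite{Chern} proved \eqref{eq:conj}, using a contour integral, a $3$-dissection, and the summation
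\begin{equation}\label{eq:Chern}
\sum_{n\ge0}\frac{(c;q)_n(q^2/c;q^2)_n}{(c^2q;q^2)_n(q^3;q^3)_n}(-c)^nq^{\binom{n+1}2}
=\frac{(cq;q^2)_\infty(c^3q^3;q^6)_\infty}{(c^2q;q^2)_\infty(q^3;q^6)_\infty}.
\end{equation}
Wang \cite{Wang} found the same reduction independently, and later observed that \eqref{eq:Chern} is a special case of a summation of Rahman. As far as we know, no other evaluation with $3\nmid b$ has been published. The modulo $9$ identities of Kanade and Russell, recently proved by Xia \cite{Xia} and, in the symmetric cases, by Mizuno \cite{Mizuno}, have the same denominators but a different quadratic form.

Our first result shows that \eqref{eq:conj} is one of six identities.

\begin{theorem}\label{th:six}
In addition to \eqref{eq:conj}, we have
\begin{align}
S(1,4)\mp q^{3/2}S(3,10)&=\frac{(\pm q^{3/2};q^3)_\infty}{(q,\pm q^{5/2};q^3)_\infty},\label{eq:1pm}\\
S(2,8)-q^2S(3,11)&=\frac1{(q^3,q^4;q^6)_\infty},\label{eq:20}\\
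S(1,5)\pm q^{1/2}S(2,8)&=\frac{(\pm q^{3/2};q^3)_\infty}{(q^2,\pm q^{1/2};q^3)_\infty}.\label{eq:2pm}
\end{align}
\end{theorem}

All six are specializations of two identities with a free parameter. For a function of $w$ meromorphic at $0$, define
$$\Lambda\Big(\sum_Nc_Nw^N\Big):=\sum_N(-1)^Nq^{\binom{N+1}2}c_N.$$

\begin{theorem}\label{th:t}
Let $t\in\mathbb C$, let $r$ be either square root of $q$, and put
$$F_1(t):=\frac{(qw;q)_\infty(tw^2;q^2)_\infty}{(qw^2;q^2)_\infty(tw^3;q^3)_\infty},\qquad
F_2(t):=\frac{tw^2-1}{w}\,\frac{(qw;q)_\infty(-tw;r)_\infty}{(-rw;r)_\infty(t^2w^3;q^3)_\infty}.$$
Then
\begin{equation}\label{eq:t}
\Lambda\big(F_1(t)\big)=\frac{(tq^3;q^6)_\infty}{(q^2,q^3,q^4;q^6)_\infty},\qquad
\Lambda\big(F_2(t)\big)=\frac{(t;r^3)_\infty(r^3;r^6)_\infty}{(r,r^2;r^3)_\infty}.
\end{equation}
\end{theorem}

For instance, the first identity reads
$$\sum_{i,j,k,l\ge0}\frac{(-t)^{k+l}q^{\binom{i+2j+2k+3l+1}2+\binom{i+1}2+j+k(k-1)}}{(q;q)_i(q^2;q^2)_j(q^2;q^2)_k(q^3;q^3)_l}=\frac{(tq^3;q^6)_\infty}{(q^2,q^3,q^4;q^6)_\infty}.$$
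At $t=0$ it is an identity of Bressoud, and at $t=q$ it collapses to \eqref{eq:conj}.

Our main result decides reducibility for every pair of integers.

\begin{theorem}\label{th:main}
Let $a,b\in\mathbb Z$. Then $S(a,b)$ is reducible if and only if $3\nmid b$ or $b>3a$. More precisely:
\begin{enumerate}
\item[(i)] If $b\equiv1\pmod3$, then $S(a,b)$ is a $\mathbb Q(q^{1/2})$-linear combination of the three products in \eqref{eq:conj} and \eqref{eq:1pm}. If $b\equiv2\pmod3$, the same holds with \eqref{eq:20} and \eqref{eq:2pm}.
\item[(ii)] If $3\mid b$ and $b>3a$, then $S(a,b)$ is a $\mathbb Q(q)$-linear combination of $P_1$ and $P_2$.
\item[(iii)] If $3\mid b$ and $b\le3a$, then $S(a,b)$ is not reducible.
\end{enumerate}
\end{theorem}

The coefficients are computed by the recurrences of Section \ref{sec:comb}. Part (ii) is an easy consequence of \eqref{eq:AU}. Part (iii) excludes any number of products, of any moduli.

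There is a similar extension for Chern's single series. Let
$$T(i,j):=\sum_{n\ge0}\frac{(-1)^nq^{3\binom n2+jn}(q^i;q^3)_n}{(q^9;q^9)_n}.$$
The case $(c,q)\mapsto(q,q^3)$ of \eqref{eq:Chern} evaluates $T(1,4)$; this is \cite[Theorem 1.1]{Chern}.

\begin{theorem}\label{th:single}
If $i\equiv j\not\equiv0\pmod3$, then $T(i,j)$ is a $\mathbb Q(q^{1/2})$-linear combination of three periodic products that depend only on $i$ modulo $3$.
\end{theorem}

\section{The $t$-generalizations}

The functional $\Lambda$ takes the constant term against a theta function, as in \cite{Andrews,Rosengren,Chern,Wang}. We use a telescoping argument of Wilf--Zeilberger type (compare \cite{CX}) under this functional. Put
$$\nabla G(w):=G(w)+w^{-1}G(qw).$$
Checking on monomials shows that $\Lambda(\nabla G)=0$.

\begin{lemma}\label{le:WZ}
We have
$$F_1(t)-(1-tq^3)F_1(tq^6)=\nabla G_1,\qquad F_2(t)-(1-t)F_2(tr^3)=\nabla G_2,$$
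where
$$G_1:=tw(q^2-w)\frac{(w;q)_\infty(tq^4w^2;q^2)_\infty}{(qw^2;q^2)_\infty(tw^3;q^3)_\infty},\qquad
G_2:=-t\,\frac{(w;q)_\infty(-trw;r)_\infty}{(-rw;r)_\infty(t^2w^3;q^3)_\infty}.$$
\end{lemma}

\begin{proof}
After the common infinite products are removed, the two claims become
\begin{align*}
&(tw^2;q^2)_3-(1-tq^3)(tw^3;q^3)_2\\
&\qquad=tw(q^2-w)(1-w)(1-tq^4w^2)+tq^2(q-w)(1-qw^2)(1-tw^3)
\end{align*}
and
\begin{align*}
&(1-tw^2)(-tw;r)_3-(1-t)(1-tr^3w^2)(1-t^2w^3)\\
&\qquad=tw(1-w)(-trw;r)_2+t(-rw;r)_2(1-t^2w^3).
\end{align*}
Both are verified by expanding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:t}]
By Cauchy's estimates, $\Lambda(F_1(t))$ and $\Lambda(F_2(t))$ are entire in $t$. Applying $\Lambda$ to Lemma \ref{le:WZ} and iterating gives
$$\Lambda(F_1(t))=(tq^3;q^6)_\infty\Lambda(F_1(0)),\qquad\Lambda(F_2(t))=(t;r^3)_\infty\Lambda(F_2(0)).$$
By Euler's two $q$-exponential expansions,
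\begin{align*}
\Lambda(F_1(0))&=\sum_{i,j\ge0}\frac{q^{i^2+2ij+2j^2+i+2j}}{(q;q)_i(q^2;q^2)_j}=\frac1{(q^2,q^3,q^4;q^6)_\infty},\\
\Lambda(F_2(0))&=\sum_{i,j\ge0}\frac{r^{i^2+2ij+2j^2}}{(r;r)_i(r^2;r^2)_j}=\frac{(r^3;r^6)_\infty}{(r,r^2;r^3)_\infty}.
\end{align*}
The two evaluations are modulus $6$ identities of Bressoud \cite{Bressoud}; see also \cite[Theorem 1.1]{Wang}.
\end{proof}

\section{Combinations of products}\label{sec:comb}

\subsection{Contiguous relations}

Let
$$f_{a,b}(w):=\frac{(q^{a-1}w;q)_\infty}{(q^{b-6}w^3;q^3)_\infty}.$$
Euler's expansions give $\Lambda(f_{a,b})=S(a,b)$. Since $f_{a,b}(qw)=f_{a+1,b+3}(w)$ and $\Lambda\circ\nabla=0$, we have
\begin{equation}\label{eq:moment}
\Lambda(w^kf_{a,b})=(-1)^kq^{\binom{k+1}2}S(a+k,b+3k)\qquad(k\in\mathbb Z).
\end{equation}
Fix $d\in\mathbb Z$, and put $s_j=S(j,3j+d)$ and $u_j=S(j,3j+d+3)$. Applying $\Lambda$ to
$$f_{a,b+3}=(1-q^{a-1}w)f_{a+1,b+3}=(1-q^{b-6}w^3)f_{a,b}$$
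yields
\begin{equation}\label{eq:up}
u_j=s_{j+1}+q^js_{j+2}=s_j+q^{3j+d}s_{j+3}.
\end{equation}
The first equality gives $u_{j-1}-q^{j-1}u_j+q^{2j-1}u_{j+1}=s_j+q^{3j}s_{j+3}$. Subtracting $u_j$, we obtain
\begin{equation}\label{eq:down}
u_{j-1}-(1+q^{j-1})u_j+q^{2j-1}u_{j+1}=q^{3j}(1-q^d)s_{j+3}.
\end{equation}

\subsection{Proof of Theorem \ref{th:six}}

We have
\begin{align*}
F_1(q)&=f_{2,7},&F_2(r)&=(rw-w^{-1})f_{2,7},\\
F_1(q^{-1})&=(1-q^{-1}w^2)f_{2,5},&F_2(r^2)&=(r-w^{-1})f_{2,8}.
\end{align*}
By \eqref{eq:t} and \eqref{eq:moment}, with $r=\pm q^{1/2}$, these give \eqref{eq:conj}, \eqref{eq:1pm}, \eqref{eq:2pm} and
$$S(2,5)-q^2S(4,11)=\frac1{(q^3,q^4;q^6)_\infty}.$$
For $d=-1$, \eqref{eq:up} gives $u_2=s_2+q^5s_5$ and $u_3=s_4+q^3s_5$. Hence $u_2-q^2u_3=s_2-q^2s_4$, which proves \eqref{eq:20}.\qed

\subsection{Proof of Theorem \ref{th:main}\,(i) and (ii)}

Let $V_d$ be the $\mathbb Q(q)$-span of the series $S(j,3j+d)$ with $j\in\mathbb Z$. By \eqref{eq:up}, any three consecutive ones span $V_d$, and $V_{d+3}\subseteq V_d$. By \eqref{eq:down}, $V_{d+3}=V_d$ whenever $d\ne0$.

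Thus, if $3\nmid b$, then $S(a,b)$ lies in $V_1$ or $V_2$, according to the residue of $b$. These spaces are spanned by $S(1,4),S(2,7),S(3,10)$ and by $S(1,5),S(2,8),S(3,11)$, respectively. The six identities of Theorem \ref{th:six} can be solved for these six series, which proves (i).

If $3\mid b$ and $b>3a$, then $S(a,b)\in V_3$. By \eqref{eq:down} with $d=0$, this space is spanned by $S(1,6)$ and $S(2,9)$. Now \eqref{eq:AU} gives (ii).\qed

\section{The exceptional range}

Let $X:=S(2,6)$. For $d\le0$ divisible by $3$, we claim that $S(j,3j+d)\in\rho_{j,d}X+V_3$, where $\rho_{j,d}\in\mathbb Q(q)$ satisfies
$$(-1)^{j+d/3}\rho_{j,d}>0\qquad(0<q<1).$$
For $d=0$ this follows from \eqref{eq:up}, which gives $s_{j+1}\equiv-q^js_{j+2}$ modulo $V_3$. It passes from $d+3$ to $d$ by \eqref{eq:down}, since the three terms on the left contribute with the same sign and $1-q^d<0$.

In particular, $\rho_{j,d}\ne0$. To prove Theorem \ref{th:main}\,(iii), it therefore suffices to show that $X$ is not reducible.

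Asymptotics at $q=1$ are a standard obstruction to modularity \cite{Zagier}. Here, however, arbitrary rational coefficients can match any finite number of terms, so we shall need exact transformation formulas. In this section,
$$\sigma:=-1/\tau,\qquad\tq^{\,z}:=\ee^{2\pi\ii\sigma z},\qquad\omega:=\ee^{2\pi\ii/3},$$
and a function of $\sigma\in\HH$ is called \emph{periodic} if it has a positive integer period.

\subsection{Periodic products near $q=1$}

Let $\mathscr G$ consist of the functions $E$, holomorphic for small $\tau\ne0$ with $|\arg\tau|<2\pi/3$, that have a Gevrey expansion there:
$$\Big|E(\tau)-\sum_{n<N}e_n\tau^n\Big|\le C^{N+1}N!\,|\tau|^N\qquad(N\ge0).$$
We write $E(0)=e_0$. We use two classical facts \cite[Chapters 1 and 5]{LR}. First, $\mathscr G$ is an algebra that is closed under exponentiation and contains the functions holomorphic at $0$. Second, because the opening of the sector exceeds $\pi$, an element of $\mathscr G$ with zero expansion vanishes identically (Watson's lemma).

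The next lemma is a form of the known transformation of the $q$-Pochhammer symbol; see \cite{Zhang,FR}. We include a proof.

\begin{lemma}\label{le:prod}
Let $\Pi$ be a periodic product and $R\in\mathbb C(q^{1/D})$. For small $\tau$ with $0<\arg\tau<2\pi/3$,
$$R\,\Pi=\tau^\alpha E(\tau)\,\widetilde\Pi(\sigma),$$
where $\alpha\in\mathbb Q$, $E\in\mathscr G$, and $\widetilde\Pi$ is periodic and has no zeros. For $P_1$, $P_2$ and $(q;q)_\infty$ we may take $\alpha=-\frac16$, $\frac16$ and $-\frac12$, respectively, with $E(0)\ne0$.
\end{lemma}

\begin{proof}
The function $R$ is meromorphic at $\tau=0$, and $\tau$ may be rescaled by a positive rational number. Hence it suffices to show, for rational $0<x\le1$, that
\begin{equation}\label{eq:poch}
(q^x;q)_\infty=\tau^{\frac12-x}\ee^{\varphi(\tau)}\,\tq^{1/24}(\ee^{2\pi\ii x}\tq;\tq)_\infty\qquad\text{with }\varphi\in\mathscr G.
\end{equation}
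For $\varepsilon=-2\pi\ii\tau>0$,
$$-\log(q^x;q)_\infty=\frac1{2\pi\ii}\int_{\Re s=2}\Gamma(s)\zeta(s+1)\zeta(s,x)\varepsilon^{-s}\dd s.$$
Moving to $\Re s=-3/2$, we collect residues $\frac{\pi^2}{6\varepsilon}+(x-\frac12)\log\varepsilon+c_0+c_1\varepsilon$. After $s\mapsto-s$, the functional equations of Riemann and Hurwitz turn the remaining integral into
$$\frac1{2\pi\ii}\int_{\Re s=3/2}\Gamma(s)\zeta(s)\sum_{n\ge1}\frac1{n^{s+1}}\left(\ee^{2\pi\ii nx}\Big(\frac{\varepsilon}{4\pi^2}\Big)^s-\frac{\sin2\pi nx}{\sin(\pi s/2)}\Big(\frac\tau{2\pi}\Big)^s\right)\dd s.$$
The first part equals $-\log(\ee^{2\pi\ii x}\tq;\tq)_\infty$. The second part lies in $\mathscr G$: move its contour to $\Re s=N+\frac12$, and use $1/\sin(\pi s/2)=O(\ee^{-\pi|\Im s|/2})$ together with
$$|\Gamma(s)|\le2^{\Re s}\,\Gamma(\Re s)\,\ee^{-\pi|\Im s|/3}.$$
The last bound comes from rotating Euler's integral through $\pm\pi/3$. Analytic continuation now gives \eqref{eq:poch}.
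\end{proof}

\subsection{A contour integral representation}

\begin{theorem}\label{th:W}
There are $\eta>0$, holomorphic functions $W_0,W_1$ on the sector $\mathscr S=\{\tau\ne0:|\arg\tau|<\eta\}$, and a periodic function $\kappa$, with the following properties.
\begin{enumerate}
\item[(a)] As $\tau\to0$ in $\mathscr S$, both $W_0$ and $W_1$ have asymptotic power series in $\tau$, and $W_0\to3/4$.
\item[(b)] As $\tau\to+\infty$ along the real axis, $W_0\to0$.
\item[(c)] For $\tau\in\mathscr S\cap\HH$,
\begin{equation}\label{eq:X}
3X=(3-W_0-W_1)P_1+W_0P_2+(q;q)_\infty\,\kappa(\sigma).
\end{equation}
\end{enumerate}
\end{theorem}

The kernel $K$ below is essentially a Gaussian times two of Faddeev's quantum dilogarithms \cite{Faddeev}. The factorization of its integral into series in $q$ and $\tq$ follows the pattern of Garoufalidis and Kashaev \cite{GK}.

\begin{proof}
Let $0<\eta\le\pi/12$; its value is fixed in Step 2.

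\smallskip\noindent\emph{Step 1. The kernel.} For $\tau\in\mathscr S\cap\HH$, put $K(z):=\Theta(z)\widetilde\Theta(z)$, where
\begin{align*}
\Theta(z)&:=q^{z(z+1)/2}\frac{(\omega q^{z+1},\omega^2q^{z+1};q)_\infty}{(\omega q,\omega^2q;q)_\infty},\\
\widetilde\Theta(z)&:=\frac{(\tq^{1/3},\tq^{2/3};\tq)_\infty}{(\tq^{1/3}\ee^{2\pi\ii z},\tq^{2/3}\ee^{2\pi\ii z};\tq)_\infty}.
\end{align*}
The zeros and poles of $K$ are simple and lie at points $n+k/(3\tau)$ with $n,k\in\mathbb Z$ and $3\nmid k$. The poles are those with $n\ge0$, $k>0$, and the zeros are those with $n<0$, $k<0$. Directly from the definition, $K(0)=1$ and
\begin{equation}\label{eq:FE}
\frac{K(z)}{K(z-1)}=\frac1{1+2\cos2\pi\tau z},\qquad
\frac{K(z+\frac1{2\tau})}{K(z-\frac1{2\tau})}=\frac1{2\cos\frac\pi{3\tau}-2\cos2\pi z}.
\end{equation}
Put $g(v):=K(v-\frac12)$. Then $g(v)g(-v)$ is entire with periods $1$ and $1/\tau$, so
\begin{equation}\label{eq:refl}
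g(v)g(-v)=K(0)K(-1)=3.
\end{equation}
In particular, $g(0)=\pm\sqrt3$, with a sign that is independent of $\tau$ by continuity.

Let $\ell(u):=\log(1+2\cos2\pi u)$ on the plane cut along the real half-lines $|u|\ge\frac13$, with $\ell(0)=\log3$. Consider the double cone of directions within $\pi/6$ of the imaginary axis. On it, each derivative $\ell^{(k)}$ with $k\ge1$ is bounded, and
\begin{equation}\label{eq:ell}
\ell(u)=\mp2\pi\ii u+\ell_1(u),\qquad\ell_1(u),\ \ell_1'(u)=O(\ee^{-|u|}).
\end{equation}
Here and below, upper and lower signs refer to the upper and lower halves of a cone. Note that $\ell_1$ is real on the imaginary axis.

Let $\mathscr K$ be the union of the lines $L$ through $0$ that make an angle at most $\eta$ with the imaginary axis. We orient these lines upwards. On the strip $L+[-\frac12,\frac12]$, the function $g$ has no zeros or poles. At the upper end of the strip, $g(v)\ee^{-\pi\ii\tau v^2}$ tends to a nonzero limit. With \eqref{eq:refl}, this shows that $\log g(v)=O(1+|v|^2)$ on the strip. With \eqref{eq:FE} and \eqref{eq:ell}, it also fixes the branch in
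$$\log g(v+\tfrac12)-\log g(v-\tfrac12)=-\ell(\tau v)\qquad(v\in L).$$
Integrating $\pi^2\log g(u)/\sin^2\pi(u-v)$ over the boundary of the strip, we obtain
\begin{equation}\label{eq:logder}
\frac{g'(v)}{g(v)}=-\frac\pi{2\ii}\int_L\frac{\ell(\tau(v+s))}{\cos^2\pi s}\dd s\qquad(v\in L).
\end{equation}
The right-hand side is holomorphic in $\tau$ on all of $\mathscr S$. Integrating it from $0$ to $v$ therefore continues $g(v)$ to $\tau\in\mathscr S$, for every $v\in\mathscr K$. For real $\tau$, the resulting function is holomorphic in $v$ inside $\mathscr K$, being a locally uniform limit of holomorphic functions.

\smallskip\noindent\emph{Step 2. The integrals.} Let $\mathscr C$ consist of the two rays $\arg v=\pm(\frac\pi2-\eta)$, oriented upwards. For $j\in\mathbb Z$, put
$$W_j(\tau):=\frac1{2\ii}\int_{\mathscr C}\frac{g(v)\,q^{-j(v-1/2)}}{\cos\pi v}\dd v.$$
The weight $\frac{\pi}{2\ii}\cos^{-2}\pi s$ in \eqref{eq:logder} is even, decays exponentially, and has integral $1$. Hence $g'/g=\pm2\pi\ii\tau v+O(\ee^{-c|v|})$ for some $c>0$, and
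\begin{equation}\label{eq:gauss}
g(v)=O\big(|\ee^{\pm\pi\ii\tau v^2}|\big)\qquad(v\in\mathscr K),
\end{equation}
locally uniformly in $\tau\in\mathscr S$. On $\mathscr C$ we have $\Re(\pm\pi\ii\tau v^2)\le-\pi|\tau||v|^2\sin\eta$. Thus $W_j$ is holomorphic on $\mathscr S$.

We also need a bound that is uniform as $\tau\to0$. Since $\ell'$ is bounded, \eqref{eq:logder} gives $g'/g=-\ell(\tau v)+O(|\tau|)$, and so
$$\log\frac{g(v)}{g(0)}=\pm\pi\ii\tau v^2-\int_0^v\ell_1(\tau u)\dd u+O(|\tau v|).$$
Both $u$ and $\tau u$ lie within an angle $2\eta$ of the imaginary axis, where $\ell_1$ is real. By \eqref{eq:ell}, the integral has real part $O(\eta|v|)$. Hence
$$|g(v)|\le\sqrt3\,\ee^{C(\eta+|\tau|)|v|}\qquad(v\in\mathscr C)$$
with an absolute constant $C$. We fix $\eta$ so that $C\eta\le1$.

On $\mathscr C$ we have $1/\cos\pi v=O(\ee^{-2|v|})$. Moreover, \eqref{eq:logder} gives $\partial_\tau^k\log g(v)=O_k((1+|v|)^{k+1})$ for $k\ge1$. Therefore every derivative of $W_j$ is bounded as $\tau\to0$ in $\mathscr S$, and $W_j$ has an asymptotic power series by Taylor's formula. By dominated convergence, its constant term does not depend on $j$.

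\smallskip\noindent\emph{Step 3. Proof of (b).} For $\tau>0$, \eqref{eq:gauss} allows us to rotate $\mathscr C$ onto the imaginary axis. This gives
$$W_0=\frac{g(0)}2\int_{\mathbb R}\frac{\ee^{-\ii h(y)}}{\cosh\pi y}\dd y,\qquad
h'(y)=\frac\pi2\int_{\mathbb R}\frac{\log\big(1+2\cosh2\pi\tau(y+s)\big)}{\cosh^2\pi s}\dd s,$$
with $h(0)=0$. The logarithm is at least $2\pi\tau|y+s|$, so $h'\ge c\tau$ for an absolute constant $c>0$. Also $|h''|\le2\pi\tau$. One integration by parts yields $W_0=O(1/\tau)$.

\smallskip\noindent\emph{Step 4. Residues, and proof of (a).} Fix $\tau\in\mathscr S\cap\HH$. Choose a period parallelogram of $\mathbb Z+\mathbb Z/\tau$ whose boundary avoids $\mathbb Z+\mathbb Z/(3\tau)$. For $z^*$ on this boundary and $n,k\in\mathbb Z$, iteration of \eqref{eq:FE} gives
$$|K(z^*+n+k/\tau)|\le C_\tau^{|n|+|k|+1}\exp\Big(-\pi\,\Im\tau\,\big(n|n|+k|k|/|\tau|^2\big)\Big).$$
The quantity $n|n|+k|k|/|\tau|^2$ is positive exactly when $n+k/\tau$ lies in the half-plane $\Re(z\sqrt\tau)>0$. The sector $|\arg z|\le\frac\pi2-\eta$ is strictly inside this half-plane. So $K$ has Gaussian decay along the translates of our boundary within that sector, and we may close the contour on the right. With $z=v-\frac12$, we find that $W_j$ is the sum of the residues of
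$$\frac{\pi K(z)q^{-jz}}{\sin\pi z}$$
at the nonnegative integers and at the poles of $K$.

Now $(q^z+1+q^{-z})K(z)=K(z-1)$ and $K(-1)=3$. Separating the residue at $0$ and shifting the others, we get
\begin{equation}\label{eq:Wrec}
W_{j-1}+(1+q^{-j})W_j+W_{j+1}=3.
\end{equation}
Hence the common constant term in Step 2 is $3/4$. This proves (a).

Put $z_\nu:=\nu/(3\tau)$. Since $\widetilde\Theta$ has period $1$ and
$$\Theta(z+k/\tau)=(-1)^k\ee^{2\pi\ii kz}\tq^{-k^2/2}\,\Theta(z),$$
the residue sum factors as
\begin{equation}\label{eq:factor}
W_j=\sum_{\nu=0}^2\kappa_\nu\sum_{n\ge0}(-1)^n\Theta(n+z_\nu)q^{-j(n+z_\nu)},
\end{equation}
where $\kappa_0=1$ and, for $\nu=1,2$,
$$\kappa_\nu=\sum_{k\ge0}(-1)^k\tq^{-k^2/2-k\nu/3}\Res_{z=z_\nu+k/\tau}\frac{\pi\widetilde\Theta(z)}{\sin\pi z}.$$
Each term of this series is a function of $\tq^{1/6}$ and is $O(C_\sigma^k|\tq|^{k^2/2})$. Thus $\kappa_\nu$ is defined for all $\sigma\in\HH$ and is periodic.

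\smallskip\noindent\emph{Step 5. Proof of (c).} Let $m_j:=(-1)^jq^{\binom{j+1}2}S(j+1,3j+6)$. By \eqref{eq:AU}, $m_0=P_1$ and $m_1=P_2-P_1$. Taking $d=0$ in \eqref{eq:down}, and telescoping the first equality of \eqref{eq:up}, we find
$$m_{j-1}+(1+q^{-j})m_j+m_{j+1}=0,\qquad\sum_{j\ge0}m_j=X.$$
By \eqref{eq:Wrec}, the sequence $Z_j:=m_jW_{j+1}-m_{j+1}W_j$ satisfies $Z_j-Z_{j-1}=3m_j$. Hence
$$3X=3m_0-Z_0+\lim_{j\to\infty}Z_j=(3-W_0-W_1)P_1+W_0P_2+\lim_{j\to\infty}Z_j.$$
Put $n=j+k$ in \eqref{eq:factor}. Dominated convergence and Jacobi's triple product identity give
\begin{align*}
\lim_{j\to\infty}(-1)^jq^{\binom{j+1}2}W_{j+1}
&=\frac1{(\omega q,\omega^2q;q)_\infty}\sum_{\nu=0}^2\kappa_\nu\sum_{k\in\mathbb Z}(-1)^kq^{\binom{k+z_\nu}2}\\
&=(q;q)_\infty\sum_{\nu=1}^2(1-\omega^\nu)\ee^{-\pi\ii\nu/3}\tq^{-\nu^2/18}\kappa_\nu.
\end{align*}
Denote the last sum by $\kappa(\sigma)$; it is periodic. Since $S(j+1,3j+6)\to1$, we conclude that $m_jW_{j+1}\to(q;q)_\infty\kappa(\sigma)$ and $m_{j+1}W_j=O(|q|^{2j})$. This proves \eqref{eq:X}.
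\end{proof}

\subsection{Proof of Theorem \ref{th:main}\,(iii)}

Suppose that $3X=\sum_iR_i\Pi_i$, where all terms are functions of $q^{1/D}$. By Lemma \ref{le:prod}, write
$$R_i\Pi_i=\tau^{\alpha_i}E_i(\tau)\widetilde\Pi_i(\sigma),\qquad(q;q)_\infty=\tau^{-1/2}E_*(\tau)\widetilde\Pi_*(\sigma),$$
and treat $P_1$ and $P_2$ likewise. Let $I$ be the set of $i$ with $\alpha_i\in\frac12+\mathbb Z$, and put $Y:=\sum_{i\in I}R_i\Pi_i$.

Let $M$ be a common period of $\kappa$ and all the periodic factors just introduced. Fix $\sigma_0\in\HH$, and put $\tau_N:=1/(NM-\sigma_0)$. Then $\tau_N\to0$, and $\tau_N\in\mathscr S\cap\HH$ for large $N$. Every periodic factor is constant along this sequence. So both sides of \eqref{eq:X} have asymptotic expansions in rational powers of $\tau_N$, and these must agree.

The terms containing $P_1$ and $P_2$ contribute only exponents in $\mp\frac16+\mathbb Z$. Comparing the exponents in $\frac12+\mathbb Z$, we see that
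$$\sum_{i\in I}\widetilde\Pi_i(\sigma_0)\tau^{\alpha_i}E_i(\tau)-\kappa(\sigma_0)\widetilde\Pi_*(\sigma_0)\tau^{-1/2}E_*(\tau)$$
has zero expansion. It is a power of $\tau$ times an element of $\mathscr G$. By Watson's lemma, it vanishes on the common sector of definition of the $E_i$ and $E_*$. That sector does not depend on $\sigma_0$, so we may take $\sigma_0=-1/\tau$. We obtain $Y=(q;q)_\infty\kappa(\sigma)$ for small $\tau\in\mathscr S\cap\HH$. By \eqref{eq:X} and analytic continuation,
$$3X-Y=(3-W_0-W_1)P_1+W_0P_2\qquad(\tau\in\mathscr S\cap\HH).$$

The functions $X$, $Y$, $P_1$ and $P_2$ have period $D$ in $\tau$. For a positive integer $k$, put $\Delta_j(\tau):=W_j(\tau+kD)-W_j(\tau)$. Then
$$\Delta_0P_2=(\Delta_0+\Delta_1)P_1.$$
Expand once more along $\tau_N$. The right-hand side contains only exponents in $-\frac16+\mathbb Z$. On the left, by Theorem \ref{th:W}\,(a), the coefficient of $\tau_N^{1/6}$ is a nonzero multiple of $W_0(kD)-\frac34$. Hence $W_0(kD)=\frac34$ for every $k\ge1$, contrary to Theorem \ref{th:W}\,(b). Thus $X$ is not reducible, and Theorem \ref{th:main} is proved.\qed

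\section{The single series}

For $c\ne0$, define
$$\Lambda_c(G):=\sum_{n\in\mathbb Z}(-c)^{-n}q^{-\binom{n+1}2}\Res_{w=c^{-1}q^{-n}}\frac{G(w)}w.$$
For all the functions used below, the terms vanish for large negative $n$ and are $O(C^n|q|^{n^2/2})$ as $n\to\infty$. Shifting $n$ shows that
$$\Lambda_c(\nabla G)=0,\qquad\Lambda_{cq}=-cq\,\Lambda_c.$$

We first need a companion of \eqref{eq:Chern}. It may be a limiting case of a known cubic summation, but Lemma \ref{le:WZ} gives a direct proof.

\begin{lemma}\label{le:companion}
For $|r|<1$, as meromorphic functions of $x$,
$$\sum_{n\ge0}(1-xr^{4n})\frac{(x^2;r^2)_n(-r/x;r)_{2n}}{(r^6;r^6)_n(-x^2;r)_{2n}}(-x^2)^nr^{n(n-1)}=\frac{(x;r)_\infty(x^3;r^3)_\infty(r^3;r^6)_\infty}{(-x^2;r)_\infty}.$$
\end{lemma}

\begin{proof}
Call the sum $\Sigma(x)$, and put $q=r^2$. For $x\ne0$ with $-x^2\notin r^{\mathbb Z}$, computing the residues gives
\begin{equation}\label{eq:N}
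\Lambda_{x^2}\big(F_2(x^3)\big)=N(x)\Sigma(x),\qquad N(x):=-\frac{x\,(q/x^2;q)_\infty(-x;r)_\infty}{3(q^3;q^3)_\infty(-r/x^2;r)_\infty}.
\end{equation}
Apply $\Lambda_{x^2}$ to the second identity of Lemma \ref{le:WZ} with $t=x^3$. Since
$$\frac{N(xr)}{N(x)}=-\frac{qx^2(1-x)}{(1+x^2)(1+rx^2)},$$
we obtain
$$\Sigma(x)=\frac{(1-x)(1-x^3)}{(1+x^2)(1+rx^2)}\,\Sigma(xr).$$
As $x^{2n}(-r/x;r)_{2n}=\prod_{k=1}^{2n}(x+r^k)$, the function $\Sigma$ is holomorphic at $0$, and
$$\Sigma(0)=\sum_{n\ge0}\frac{(-1)^nr^{3n^2}}{(r^6;r^6)_n}=(r^3;r^6)_\infty.$$
Iteration completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:single}]
Let $b\equiv\nu\pmod3$ with $\nu\in\{1,2\}$. The linear relations of Section \ref{sec:comb} used only $\Lambda\circ\nabla=0$, so they also hold for $\Lambda':=\Lambda_{q^{\nu/3}}$. Hence $\Lambda'(f_{a,b})$ is a $\mathbb Q(q^{1/2})$-linear combination of $\Lambda'(F_1(q^{3-2\nu}))$ and the two values $\Lambda'(F_2(r^\nu))$ with $r=\pm q^{1/2}$.

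Each of these three values is a periodic product times an element of $\mathbb Q(q^{1/6})$. For the last two, take $x=(\pm q^{1/6})^\nu$ in \eqref{eq:N} and use Lemma \ref{le:companion}. For the first, take $c=q^{(3-2\nu)/3}$, and note that $\Lambda_c(F_1(c^3))$ is the sum in \eqref{eq:Chern} multiplied by
$$-\frac{(q/c;q)_\infty(c;q^2)_\infty}{3(q^3;q^3)_\infty(q/c^2;q^2)_\infty}.$$

On the other hand, for $c=q^{b/3-2}$,
$$\Lambda_c(f_{a,b})=-\frac{(q^{a+1-b/3};q)_\infty}{3(q^3;q^3)_\infty}\cdot T(b-3a,\,3a-2b+12)\Big|_{q\mapsto q^{1/3}},$$
where the substitution applies only to $T$. Here $\Lambda_c$ differs from $\Lambda'$ by a sign and a power of $q^{1/3}$. Every pair $(i,j)$ with $i\equiv j\equiv\nu\pmod3$ arises in this way. Dividing by the prefactor and replacing $q$ with $q^3$ proves the theorem.
\end{proof}

For example, $(x,r)\mapsto(q,q^3)$ in Lemma \ref{le:companion} gives the asymmetric identity
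$$\sum_{n\ge0}\frac{(-1)^nq^{3n^2-n}(1-q^{12n+1})(q^2;q^6)_n}{(q^{18};q^{18})_n}=\frac{(q;q^3)_\infty(q^3;q^9)_\infty(q^9;q^{18})_\infty}{(-q^2;q^3)_\infty}.$$

\section{Conclusion}

Up to rational factors, the six products of Theorem \ref{th:six} are
$$\frac{(\xi;q^3)_\infty}{(q^\nu,\xi q^\nu;q^3)_\infty},\qquad\nu\in\{1,2\},\quad\xi\in\{-1,\ q^{3/2},\ -q^{3/2}\}.$$
Thus $\xi$ runs over the three points of order two on the elliptic curve $\mathbb C^\times/q^{3\mathbb Z}$, and the Andrews--Uncu Conjecture is the case $\nu=1$, $\xi=-1$. It would be interesting to have a structural explanation of this pattern.

Our results concern integer linear terms. We do not know which nonintegral rational pairs $(a,b)$, if any, make $S(a,b)$ reducible. Finally, after $t\mapsto-t$, every term of the quadruple sum following Theorem \ref{th:t} has nonnegative coefficients, so one may ask for a partition-theoretic proof of that identity.

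\end{document}
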